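\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}
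\title[Tensor categories whose dimension divides a prime]
{Finite tensor categories whose dimension divides a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify the complex finite tensor categories whose Frobenius--Perron dimension divides a prime number in the ring of algebraic integers. We prove that they are all semisimple, using a class equation which needs neither semisimplicity nor a pivotal structure. Furthermore, we show that, apart from pointed categories and one exception, they are Galois conjugates of the even parts of the $A_{p-1}$ and $D_{p+1}$ categories. In particular, this proves a conjecture of Meng, Schopieray and Yu under weaker hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Groups of prime order are cyclic, and this fact has been extended to increasingly general settings. Zhu \cite{Zh} treated Hopf algebras of prime dimension, and Etingof, Nikshych and Ostrik \cite[Corollary 8.30]{ENO} treated fusion categories of prime Frobenius--Perron dimension. Recently, Etingof, Gelaki, Nikshych and Ostrik \cite{EGNO2} showed that every finite tensor category of prime Frobenius--Perron dimension in characteristic zero is semisimple, and Etingof and Nikshych \cite{EN} did the same for products of two distinct primes.

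However, the dimension of a tensor category is in general only an algebraic integer, and among algebraic integers a prime $p$ has infinitely many divisors. Some of them do occur. Let $\cA_h$ be the adjoint subcategory of the fusion category of $\mathfrak{sl}_2$ at level $h-2$. For $p\geq 5$, put $\mathcal{T}_p:=\cA_p$, and let $\mathcal{B}_p$ be the category of modules in $\cA_{2p}$ over the sum of its two invertible objects. These are the even parts of $A_{p-1}$ and $D_{p+1}$, and
\begin{gather*}
\FP(\mathcal{T}_p)=\frac{p}{4\sin^2(\pi/p)},\qquad
\FP(\mathcal{B}_p)=\frac{p}{4\sin^2(\pi/2p)}
\end{gather*}
both divide $p$. Meng, Schopieray and Yu \cite{MSY} classified the fusion categories of global dimension $p$. They conjectured that the Galois conjugates of $\mathcal{T}_p$ and $\mathcal{B}_p$ are the only fusion categories whose global dimension is an irrational divisor of $p$, see \cite[Conjecture 6.4]{MSY}.

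Our aim is to solve a problem which contains both this conjecture and the prime dimension problem of \cite{EGNO2}. In Theorem \ref{thm:main} we determine all \emph{finite tensor categories} over $\C$ whose \emph{Frobenius--Perron dimension} divides $p$. No assumption is made on semisimplicity, pivotality or the global dimension. The answer consists of $\mathrm{Vec}$, the categories $\mathrm{Vec}_{\Z/p}^{\omega}$, the Galois conjugates of $\mathcal{T}_p$ and $\mathcal{B}_p$, and the product of the Fibonacci and the Yang--Lee category. The Taft algebras show that semisimplicity fails for divisors of $p^2$.

The first step, and the main one, is semisimplicity (Theorem \ref{thm:semisimple}). The proof in \cite{EGNO2} uses that the dimension of a simple projective object of the center is an integer smaller than $p$, hence prime to $p$. Nothing of the kind is available for irrational dimensions. We work instead with \emph{trace functors}, in the spirit of \cite{Ka,PS}, which exist without a pivotal structure. In Section \ref{s:trace} we use them to show that the dimensions lie in a cyclotomic field of $p$-power conductor. Rotations of tensor powers play the same role there as in the theory of higher Frobenius--Schur indicators \cite{KSZ,NS2}. In Section \ref{s:class} we prove a \emph{class equation} for arbitrary finite tensor categories (Theorem \ref{thm:class}). It rests on the fact that projective objects act by projective functors \cite{KMMZ}, and on a symmetry of iterated traces of the kind studied in \cite{BZN,CP}. The projective object which appears in it is an analog of the Frobenius--Perron object of \cite{EGNO2}, and our use of high powers of a projective object is related to an argument in \cite[Section 4]{EN}.

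The second step determines the dimension. As in \cite{MSY}, we compare Gauss sums of the center with Gaussian periods. In Section \ref{s:center} we show that $p/\FP(\cC)$ is an integer plus or minus a single period and satisfies a quadratic congruence, and in Section \ref{s:periods} we find all such numbers. Finally, in Section \ref{s:classification} we recover the category from its dimension.

\section{Trace functors}\label{s:trace}

\subsection{Notation}

All categories are $\C$-linear, and our reference for finite tensor categories is \cite{EGNO}. Divisibility always refers to the ring of algebraic integers. Let $\cC$ be a finite tensor category. We use the following notation.
\begin{itemize}
\item Tensor products are written by juxtaposition. The duals of $Y$ come with morphisms $\one\to YY^*$, $Y^*Y\to\one$, $\one\to{}^*Y\,Y$ and $Y\,{}^*Y\to\one$.
\item For simple $U$, we write $d_U:=\FP(U)$, and $P_U$ is the projective cover of $U$. We put $f:=\FP(\cC)$ and denote by $K$ the field generated by the $d_U$.
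\item $\Gr(\cC)$ is the Grothendieck ring, and $A=A(\cC)$ is the split Grothendieck ring of projective objects, which need not be unital.
\item $R:=\sum_U d_U[P_U]$ is the regular element, and $e:=R/f$.
\end{itemize}
Recall that $xR=Rx=\FP(x)R$, so $e$ is a central idempotent. We have $\dim\Hom(R,X)=\FP(X)$ and $[R:U]=\FP(P_U)$. Since exact sequences of projective objects split, the kernel of the Cartan map $A\to\Gr(\cC)$ is annihilated by $A$ on both sides. Consequently, after any extension of scalars, an idempotent in the image of the Cartan map has a unique idempotent preimage.

The coend $\int^Y Y\boxtimes Y^*$ exists in $\cC\boxtimes\cC$ and can be computed over the projective objects, see \cite[Section 5.1]{KL}. It is the dual of the regular bimodule, so its composition multiplicities are the Cartan numbers. Therefore
\begin{gather*}
Z(V):=\int^Y YVY^*
\end{gather*}
has a filtration with subquotients of the form $UVU'$, and $\FP(Z(V))=f\FP(V)$. If $V$ is projective, then so is $Z(V)$. The same holds for the other choices of duals, in particular for the object underlying the induction of $V$ to the center $\cZ(\cC)$.

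\subsection{Definition and examples}

\begin{definition}
A \emph{trace functor} is a left or right exact functor $\tau$ from $\cC$ to finite dimensional vector spaces, together with natural maps $\gamma_{V,W}\colon\tau(VW)\to\tau(WV)$ such that $\gamma_{\one,W}=\id$ and $\gamma_{UV,W}=\gamma_{V,WU}\gamma_{U,VW}$. Its \emph{twist} is $\theta_V:=\gamma_{V,\one}$.
\end{definition}

By naturality and the zigzag relation, $\gamma_{V,W}$ is invertible, with inverse
\begin{gather}\label{eq:inverse}
\tau(WV)\to\tau({}^*V\,VWV)\xrightarrow{\gamma}\tau(VWV\,{}^*V)\to\tau(VW).
\end{gather}
We have $\gamma_{W,V}\gamma_{V,W}=\theta_{VW}$. Thus $\theta$ commutes with $\gamma$, and its generalized eigenspaces are again trace functors. The \emph{rotation} $\rho:=\gamma_{V,V^{m-1}}$ of $\tau(V^m)$ satisfies $\rho^m=\theta$.

\begin{example}\label{ex:central}
If $\cC$ is pivotal and $X\in\cZ(\cC)$, then $\Hom_{\cC}(X,-)$ is a trace functor. Its twist is given by the twist of $X$, or by its inverse, depending on conventions, see \cite[Section 2]{NS2}.
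\end{example}

\begin{example}\label{ex:T}
For $W\in\cC$ put
\begin{gather*}
\T_W(V):=\int^{Y}\Hom(WY,YV),
\end{gather*}
where $Y$ runs through the projective objects. This is a right exact trace functor, with $\gamma_{V,V'}[g]=[g\otimes\id_V]$. If $Q$ is projective, then $\T_Q(V)=\Hom(Q,Z(V))$, and $Y$ may be allowed to run through all objects.

The ring $A$ acts on the trace functor $\T_{\one}$ from the left, by $[Q][g]=[\id_Q\otimes g]$. It acts on $\T_W(\one)$ from the right, by $[g][Q]=[g\otimes\id_Q]$. The classes $[\id_{P_U}]$ are linearly independent in $\T_{\one}(\one)$, so they span a copy of $A\otimes\C$.
\end{example}

\subsection{Eigenvalues of the twist}

For a prime $r$, let $\overline{\Z}_r$ be the ring of integers of $\overline{\Q}_r$. We identify $\overline{\Q}_r$ with $\C$ when necessary. An idempotent of $A\otimes\overline{\Z}_r$ is called an \emph{$r$-block idempotent} if its image in $\Gr(\cC)\otimes\overline{\Z}_r$ is a primitive central idempotent. We extend $Q\mapsto\dim\tau(Q)$ linearly.

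\begin{lemma}\label{lem:block}
Let $\tau$ be a trace functor whose twist has a single eigenvalue $\lambda$, which is not a root of unity of order prime to $r$. Then $\dim\tau(x)=0$ for every $r$-block idempotent $x$.
\end{lemma}

\begin{proof}
Let $V$ be a projective object. The category $\cC$, the functor $\tau$, the maps $\gamma$ and the object $V$ are described by finitely many matrices. Hence there is a finitely generated field $L\ni\lambda$ which contains the coefficients of the characteristic polynomial of $\rho$ on $\tau(V^m)$ for all $m$.

There is a constant $c$ such that, for $j\geq c$, the degree over $L$ of any $\xi$ with $\xi^{r^j}=\lambda$ is divisible by $r^{j-c}$. Indeed, if $\lambda$ is a root of unity, then the order of $\xi$ is divisible by $r^{j+1}$, while $L\cap\overline{\Q}$ is a number field. Otherwise, we use that $\lambda^{\deg\xi}$ is the $r^j$-th power of the norm of $\xi$, and that $L^{\times}$ modulo torsion is free abelian. It follows that
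\begin{gather}\label{eq:limit}
\dim\tau(V^{r^j})\to 0\quad\text{in }\Z_r.
\end{gather}

Central idempotents are determined by their reductions, so $x$ is defined over an unramified extension $E$ of $\Q_r$. Take $E$ minimal, and let $q$ be the size of its residue field. The conjugates of $x$ are pairwise orthogonal. For a root of unity $\omega\in E$ of order prime to $r$, the element $y:=\Tr_{E/\Q_r}(\omega x)\in A\otimes\Z_r$ therefore satisfies $y^q=y$. Given $M$, choose a projective object $V$ with $[V]\equiv y\pmod{r^M}$. Then $[V]^{q^j}\equiv y\pmod{r^M}$ for all $j$, so \eqref{eq:limit} gives $\dim\tau(y)\equiv 0\pmod{r^M}$. Thus $\Tr_{E/\Q_r}(\omega\dim\tau(x))=0$. Since the elements $\omega$ span $E$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:twist}
Suppose that $f$ divides a power of the prime $p$. For any trace functor $\tau$ and any projective $Q$, the eigenvalues of the twist on $\tau(Q)$ are roots of unity of $p$-power order.
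\end{corollary}

\begin{proof}
We may replace $\tau$ by a generalized eigenspace which is non-zero on $Q$. Then $\dim\tau(e)>0$. Since $e$ is an $r$-block idempotent for every prime $r\neq p$, Lemma \ref{lem:block} applies.
\end{proof}

\subsection{The dimension field}

\begin{proposition}\label{prop:field}
If $f$ divides a power of $p$, then $K\subseteq\Q(\mu_{p^\infty})$. If $f$ divides $p$, then $K$ is a real subfield of $\Q(\mu_p)$.
\end{proposition}

\begin{proof}
Let $\tau$ be a trace functor and $Q$ a projective object. A morphism $g\colon QY\to Y'Q$ induces a map
\begin{gather*}
\tau(Y)\to\tau({}^*Q\,QY)\xrightarrow{g}\tau({}^*Q\,Y'Q)\xrightarrow{\gamma}\tau(Y'Q\,{}^*Q)\to\tau(Y'),
\end{gather*}
naturally in $Y$ and $Y'$. Taking its trace for $Y=Y'$ defines a linear form $\phi$ on $\T_Q(Q)$. For $m\geq 0$, put $a_m:=\phi(\theta^m[\id_Q])$. The class $\theta^m[\id_Q]$ is represented by the identity of $Q^{m+1}$, with $Y=Q^m$. By \eqref{eq:inverse}, $a_m$ is the trace of $\rho^{-1}$ on $\tau(Q^m)$ when $m\geq 1$. By Corollary \ref{cor:twist}, it lies in $\Q(\mu_{p^\infty})$ when $m$ is a power of $p$. By the same corollary, $\theta^N$ is unipotent on $\T_Q(Q)$ for some power $N$ of $p$, so $a_{Nk}$ is a polynomial in $k\geq 0$. Interpolation gives $a_0\in\Q(\mu_{p^\infty})$.

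Now take $\tau=e\T_{\one}$, for which $\tau(\one)\neq 0$. Then $a_0$ is the trace of right multiplication by $[{}^*Q]$ on $e\T_{\one}(\one)$. If $Q$ has a half-braiding, then left and right multiplication by $[{}^*Q]$ agree on $\T_{\one}(\one)$, whence $a_0=\FP(Q)\dim\tau(\one)$. Applying this to induced objects, we get $f\FP(V)\in\Q(\mu_{p^\infty})$ for all projective $V$. The first claim follows, because $d_U=\FP(UV)/\FP(V)$.

Let $\mathfrak{d}$ be the different of $K$ and let $a\in\mathfrak{d}^{-1}$. The sum of the Galois conjugates of $aR$ lies in $A$. Its dimension is $af$, since $\FP$ vanishes on the conjugates of $R$ other than $R$. Thus $\mathfrak{d}$ divides $f$. A real subfield of $\Q(\mu_{p^\infty})$ not contained in $\Q(\mu_p)$ has a subfield of degree $p$ and discriminant $p^{2(p-1)}$, or $8$ if $p=2$. The different of that subfield does not divide $p$, which proves the second claim.
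\end{proof}

\section{The class equation and semisimplicity}\label{s:class}

\subsection{Iterated traces}

\begin{lemma}\label{lem:symmetry}
For projective objects $Q$ and $Q'$ we have
\begin{gather*}
\tr\big([Q]\,\big|\,\T_{\one}(Q')\big)=\tr\big([Q']\,\big|\,\T_Q(\one)\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Phi,\Psi$ be linear endofunctors of the category of projective objects, and let $s\colon\Psi\Phi\to\Phi\Psi$ be a natural transformation. We have operators
\begin{gather*}
[g]\mapsto[s\circ\Psi g]\ \text{ on }\int^Y\Hom(Y,\Phi Y),\qquad
[g]\mapsto[\Phi g\circ s]\ \text{ on }\int^Y\Hom(\Psi Y,Y).
\end{gather*}
We have to show that their traces agree when $\Psi=Q\otimes-$, $\Phi=-\otimes Q'$ and $s$ is given by the associator.

An exact endofunctor of $\cC$ with values in projective objects is a projective functor, that is, a direct sum of functors $\Hom(P_U,-)\otimes P_{U'}$, see \cite[Lemma 13]{KMMZ}. Both traces are sums over the diagonal components of $s$ with respect to such decompositions. We may therefore assume that $\Phi=\varphi(-)\otimes X$ and $\Psi=\psi(-)\otimes X'$, where $\varphi,\psi$ take values in vector spaces and $X,X'$ are projective. Then
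\begin{gather*}
s_Y\colon\varphi(Y)\otimes\psi(X)\otimes X'\to\psi(Y)\otimes\varphi(X')\otimes X,
\end{gather*}
and by linearity we may assume that $s=a\otimes b\otimes c$, where $a\colon\varphi\to\psi$, $b\colon\psi(X)\to\varphi(X')$ and $c\colon X'\to X$. By Yoneda's lemma, the two coends are $\varphi(X)$ and $\psi(X')^*$. The two operators become $\varphi(c)\,b\,a_X$ and the transpose of $a_{X'}\,b\,\psi(c)$. Their traces agree, because $a_X\varphi(c)=\psi(c)a_{X'}$.
\end{proof}

\subsection{The class equation}

\begin{theorem}\label{thm:class}
Any finite tensor category $\cC$ has a projective object $P$ such that the homomorphism $w:=\dim\Hom(-,P)\colon\Gr(\cC)\to\Z$ has the following properties. For every non-zero idempotent $x\in A\otimes\C$,
\begin{enumerate}[$($i$)$]
\item $fw(x)\in\cO_K$;
\item all Galois conjugates of $w(x)$ lie in the interval $(0,1]$;
\item if $w(x)=1$, then $x$ is a left unit of $A\otimes\C$ and the Cartan matrix of $\cC$ is non-degenerate.
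\end{enumerate}
\end{theorem}

\begin{proof}
The right action of $A$ on $\T_Q(\one)=\Hom(Q,Z(\one))$ is natural in the projective object $Q$, so it comes from an action on $Z(\one)$. The action of $[Q']$ factors through the projective object $Z(Q'Q'^*)$. Hence the summand $P:=Z(\one)e$ is projective. It is also injective, so $w$ is well-defined. By Lemma \ref{lem:symmetry}, extended bilinearly,
\begin{gather*}
w(x)=\frac1f\sum_U d_U\dim\big(x\T_{\one}(P_U)\big).
\end{gather*}
This proves (i). For projective $V$ we have $\T_{\one}(V)=\Hom({}^*V,\int^Y{}^*Y\,Y)$. Since $R$ is invariant under duality, $\sum_Ud_U\dim\T_{\one}(P_U)=f$. Thus $0\leq w(x)\leq 1$.

If $w(x)$ is $0$ or $1$, then $x$ acts as zero, respectively as the identity, on all $\T_{\one}(P_U)$. By right exactness it does so on $\T_{\one}(\one)\supseteq A\otimes\C$. The first case is impossible, as $x^2\neq 0$. In the second case the Cartan map is injective, because $x$ annihilates its kernel. This proves (iii). Finally, $\sigma(w(x))=w(\sigma(x))$ for every automorphism $\sigma$ of $\C$, which gives (ii).
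\end{proof}

\begin{example}\label{ex:unit}
If $f$ is a unit, then (i) and (ii) force $w(e)=1$. By (iii), $\cC$ has a single simple object. Hence $f$ is an integer, so $f=1$ and $\cC\simeq\mathrm{Vec}$.
\end{example}

\subsection{Pivotal structures}

\begin{proposition}\label{prop:pivotal}
If $\cC$ is unimodular and $f$ divides an odd integer, then $\cC$ has a pivotal structure.
\end{proposition}

\begin{proof}
Let $\widetilde{\cC}$ be the pivotalization of $\cC$, that is, its $\Z/2$-equivariantization for the double dual, see \cite[Section 5]{EGNO2}. It is pivotal of dimension $2f$. Its sign object $\delta$ has a central lift with twist $-1$, so $\tau:=\Hom(\delta,-)$ is a trace functor with twist $-1$.

A simple object of $\cC$ fixed by the double dual has two simple lifts, which are exchanged by $\delta$. Each orbit of size two gives one simple object of $\widetilde{\cC}$. Therefore the forgetful map $\Gr(\widetilde{\cC})\to\Gr(\cC)$ has kernel generated by $1-\delta$, and $R$ is the image of some $R'\in A(\widetilde{\cC})\otimes\cO_K$.

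We work over $\overline{\Z}_2$, where $f$ is a unit. Since $1-\delta$ is central and topologically nilpotent, $e$ lifts to a central idempotent $x$ of $\Gr(\widetilde{\cC})\otimes\overline{\Z}_2$. By Nakayama's lemma, its block is spanned by $x$ and $\delta x$. This is a local ring in which $xR'$ is a unit, so $x$ comes from a $2$-block idempotent of $A(\widetilde{\cC})\otimes\overline{\Z}_2$.

The block has the character $\FP$ and at most one further character, which sends $\delta$ to $-1$. The idempotent of such a character $\chi$ is $E_\chi/f_\chi$, where
\begin{gather*}
E_\chi:=\sum_U\chi(U^*)[P_U],\qquad f_\chi:=\chi(E_\chi),
\end{gather*}
cf. \cite[Section 3]{EGNO2}. The top of the injective hull of $\delta$ is invertible, so $\dim\tau(E_\chi)$ is a root of unity. By Lemma \ref{lem:block}, $\dim\tau(x)=0$. Hence the second character $\chi$ exists, and $|f_\chi|=\FP(\widetilde{\cC})$.

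By \cite[Lemma 4.3]{EGNO2}, this equality means that $\chi=\xi\cdot\FP$ for a tensor automorphism $\xi$ of the identity functor. Replacing $\xi$ by an odd power, we obtain a faithful grading of $\widetilde{\cC}$ by a $2$-group in which $\delta$ has non-trivial degree. The order of this group divides $2f$, so it is $2$. The neutral component is pivotal and has dimension $f$. The forgetful functor is fully faithful on it, so it is equivalent to $\cC$.
\end{proof}

\subsection{Semisimplicity}

\begin{theorem}\label{thm:semisimple}
Let $\cC$ be a finite tensor category whose Frobenius--Perron dimension $f$ is an irrational divisor of a prime $p$. Then $p\geq 5$, and $\cC$ is a spherical fusion category without non-trivial invertible objects. All twists of $\cZ(\cC)$ have $p$-power order.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:field}, $K$ is a real subfield of $\Q(\mu_p)$ of degree $n\geq 2$, so $p\geq 5$. Let $\mathfrak{p}$ be its unique prime above $p$. Its inverse different is $p^{-1}\mathfrak{p}$. Let $e_0$ be the sum of the $n$ Galois conjugates of $e$.

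We first find an idempotent $x$ with $w(x)=1$. Suppose that all $\FP(P_U)$ lie in $\mathfrak{p}$. Then the multiplicities $[e_0:U]=\Tr_{K/\Q}(\FP(P_U)/f)$ are integers. Hence $w(e_0)$ is an integer, so it equals $1$.

Otherwise, let $Q$ be projective with $\FP(Q)\notin\mathfrak{p}$. The limit $x$ of $[Q]^{k!}$ in $A\otimes\Z_p$ is a non-zero idempotent, and $w(x)\in\Z_p$. Regard $x$ as a complex idempotent. By Theorem \ref{thm:class}(i), $w(x)$ lies in $K$ and is integral away from $\mathfrak{p}$, so it is an algebraic integer. By (ii), it equals $1$.

In both cases the Cartan matrix is non-degenerate. We can thus identify $A\otimes\C$ with $\Gr(\cC)\otimes\C$, and $w(1)=1$.

Suppose that $g$ is an invertible object of prime order $r$. The $r$ primitive idempotents of $\C[g]$ have positive weights $w$, which add up to $1$. Hence the integers $w(g^k)$, for $0<k<r$, have absolute value less than $1$ and vanish. The idempotent $y:=\frac1r\sum_kg^k$ then has $w(y)=1/r$, so $r=p$ by Theorem \ref{thm:class}(i). Since $y-e_0$ is an idempotent and $pw(e)$ is a totally positive algebraic integer, we obtain the contradiction
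\begin{gather*}
1=pw(y)\geq pw(e_0)=\Tr_{K/\Q}(pw(e))\geq n.
\end{gather*}

Thus $\cC$ has no non-trivial invertible objects. In particular, it is unimodular, and hence pivotal by Proposition \ref{prop:pivotal}. A pivotal finite tensor category over $\C$ with non-degenerate Cartan matrix is semisimple, by \cite[Theorem 2.16]{EO}.

The order of a faithful grading group of $\cC$ divides $f$. If it were $p$, the neutral component would have unit dimension, and Example \ref{ex:unit} would give $f=p$. So the identity functor has no non-trivial tensor automorphisms. Left and right dimensions differ by such an automorphism, whence $\cC$ is spherical. The last claim follows from Example \ref{ex:central} and Corollary \ref{cor:twist}.
\end{proof}

\section{The modular data of the center}\label{s:center}

Throughout this section, $\cC$ is as in Theorem \ref{thm:semisimple}. We put
\begin{gather*}
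\alpha:=p/f,\qquad\Gamma:=\mathrm{Gal}(K/\Q),\qquad n:=|\Gamma|,\qquad\ell:=(p-1)/n.
\end{gather*}
Let $H\subset\mathbb{F}_p^{\times}$ be the subgroup of order $\ell$, which contains $-1$. The conjugates of a Gaussian period $\eta=\sum_{h\in H}\zeta_p^h$ form a $\Z$-basis of $\cO_K$. Their sum is $-1$, and the sum of their squares is $p-\ell$.

\subsection{Galois symmetry}

Let $s$ be the $S$-matrix of $\cZ(\cC)$ divided by $\dim(\cC)$, which is symmetric and unitary. Let $t$ be the diagonal matrix of the twists $\theta_X$. Its order $N$ is a power of $p$. For $a$ prime to $p$, let $\sigma_a$ be the automorphism $\zeta\mapsto\zeta^a$ of $\Q(\mu_N)$. By \cite{NS2} and \cite[Theorem II]{DLN}, building on \cite{CG}, the entries of $s$ lie in $\Q(\mu_N)$, and there are permutations $X\mapsto X^{(a)}$ of the simple objects, commuting with duality, such that
\begin{gather}\label{eq:galois}
\sigma_a(s_{X,Y})=\pm s_{X^{(a)},Y},\qquad
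\theta_{X^{(a)}}=\theta_X^{a^2},\qquad
st^{1/a}s=t^{-a}\sigma_a(s)t^{-a}.
\end{gather}
The sign depends only on $a$ and $X$.

By \cite[Theorem 2.13]{Os3}, each character $\chi$ of $\Gr(\cC)$, with formal codegree $f_\chi$, determines a simple object $X_\chi$ of twist $1$, whose column in $s$ is $X\mapsto\chi(X)/f_\chi$. Distinct characters give distinct objects. The formal codegrees of the irreducible representations $E$ of $\Gr(\cC)$ are positive algebraic integers, and
\begin{gather}\label{eq:codegrees}
\sum_E\dim(E)/f_E=1,
\end{gather}
see \cite[Section 2]{Os3}. In particular, $\alpha$ is totally positive and $\Tr_{K/\Q}(\alpha)\leq p$.

For $g\in\Gamma$, write $X_g$ for the object attached to $g\circ\FP$. With $y_X:=\alpha\FP(X)\in\cO_K$ we have
\begin{gather}\label{eq:column}
p\,s_{X,X_g}=g(y_X),\qquad s_{X_g,X_h}=gh(s_{X_1,X_1}).
\end{gather}

\subsection{Objects with trivial twist}

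\begin{proposition}\label{prop:period}
We have $K=\Q(\alpha)$ and $\alpha=a+\varepsilon\eta$ for an integer $a$, a sign $\varepsilon$ and a period $\eta$. There are exactly $n$ simple objects $X$ with $\theta_X=1$ and $y_X\notin\Z$, and the corresponding $y_X$ are the conjugates of $\alpha$. Moreover, $y_X\in\Z$ whenever $\theta_X^p\neq 1$.
\end{proposition}

\begin{proof}
For a character $\psi\neq 1$ of $\Gamma$ and $y=\sum_gc_g\,g(\eta)$, put
\begin{gather*}
R_\psi(y):=\sum_g\psi(g)g(y),\qquad\hat{c}(\psi):=\sum_gc_g\overline{\psi(g)}.
\end{gather*}
Since $R_\psi(\eta)$ is a Gauss sum, $|R_\psi(y)|^2=p|\hat{c}(\psi)|^2$. Consider
\begin{gather*}
F(k):=\sum_X|R_\psi(y_X)|^2\theta_X^k=p^2\sum_{g,h}\psi(g)\overline{\psi(h)}(st^ks)_{X_g,X_h}.
\end{gather*}
We have $F(0)=p^2n$. By \eqref{eq:galois} and \eqref{eq:column}, the sum of $(st^ks)_{X_g,X_h}$ over the units $k$ modulo $N$ does not depend on $g$ and $h$. So the sum of $F(k)$ over the units vanishes. Averaging over all $k$ gives
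\begin{gather}\label{eq:bessel}
\sum_{\theta_X=1}|R_\psi(y_X)|^2=\frac1p\sum_{\theta_X^p=1}|R_\psi(y_X)|^2\leq pn.
\end{gather}

Let $c$ be the coordinate vector of $\alpha=y_{\one}$, and let $k:=[K:\Q(\alpha)]$. By \eqref{eq:galois}, each of the $n/k$ conjugates of $\alpha$ equals $y_X$ for some $X$ with $\theta_X=1$. Each $\hat{c}(\psi)$ is $k$ times an algebraic integer, and not all of them vanish. Replacing $\psi$ by a conjugate, we find $\psi\neq 1$ with $|\hat{c}(\psi)|\geq k$. Now \eqref{eq:bessel} gives $(n/k)pk^2\leq pn$, so $k=1$.

Summing \eqref{eq:bessel} over $\psi\neq 1$ and keeping only these $n$ objects, we get
\begin{gather*}
\sum_{\{g,h\}}(c_g-c_h)^2=\sum_{\psi\neq1}|\hat{c}(\psi)|^2\leq n-1.
\end{gather*}
For a non-constant integer vector the left-hand side is at least $n-1$. Equality holds only if all coordinates but one agree and the last one differs from them by $\pm 1$. This gives the form of $\alpha$. It also shows that \eqref{eq:bessel} is an equality to which no other object of twist $1$ contributes, which proves the remaining claims.
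\end{proof}

\subsection{A congruence}

\begin{proposition}\label{prop:congruence}
We have $\alpha^2\in\Z\,\sigma_2(\alpha)+\ell\cO_K$.
\end{proposition}

\begin{proof}
Write $\sigma:=\sigma_{1/2}$. By \cite{Ba} and \cite[Theorem 7.5]{NS1}, the second indicator in $\cZ(\cC)$ is $\nu_2(X)=\sum_{U,V}N_{UV}^Xs_{\one,U}s_{\one,V}(\theta_U/\theta_V)^2$. The Verlinde formula and \eqref{eq:galois} turn this into
\begin{gather*}
\nu_2(X)=\sum_W\overline{s_{X,W}}\,\frac{\sigma(s_{\one,W})^2}{s_{\one,W}}.
\end{gather*}
This is the multiplicity of $X$ in the tensor square of $\one^{(1/2)}$. So $\nu_2(X)$ is $1$ if $X$ is self-dual, and $0$ otherwise. Pairing with the column of $X_1$, we obtain
\begin{gather*}
\frac{\sigma(\alpha)^2}{\alpha}=\sum_{X\cong X^*}y_X=\sum_\xi Y_\xi,
\end{gather*}
where $Y_\xi$ collects the terms with $\theta_X=\xi$. It suffices to show that this sum lies in $\Z+\ell\cO_K$.

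The $n$ objects in Proposition \ref{prop:period} have distinct dimensions, so they are self-dual. Thus $Y_1\in\Z$. Identify $H$ with the subgroup of order $\ell$ in $(\Z/N)^{\times}$. It acts trivially on $K$ and freely on the $\xi\neq 1$. By \eqref{eq:galois} and positivity of the $y_X$, we have $Y_{\xi^{h^2}}=Y_\xi$ for $h\in H$. An orbit therefore contributes $\frac{\ell}{2}(Y_\xi+Y_{\xi^h})$, where $h$ generates $H$. It remains to show that $Y_\xi+Y_{\xi^h}\in\Z+2\cO_K$.

Let $\Delta\colon\cO_K\to\Z$ be the difference of two coordinates in the basis of periods. Objects which are not self-dual come in pairs, so
\begin{gather*}
\Delta(Y_\xi)\equiv\sum_{\theta_X=\xi}\Delta(y_X)^2\pmod 2.
\end{gather*}
The right-hand side is a Fourier coefficient of the function $k\mapsto\sum_X\Delta(y_X)^2\theta_X^k$. This function is constant on the multiples of $p$, by Proposition \ref{prop:period}. On units it is a linear combination of the functions $k\mapsto\sigma_{1/k}(s_{X_g,X_{g'}})$. Hence it is invariant under $k\mapsto hk$, and $\Delta(Y_\xi)\equiv\Delta(Y_{\xi^h})\pmod 2$ for every $\Delta$. This completes the proof.
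\end{proof}

\section{Gaussian periods}\label{s:periods}

This section is purely number theoretic. We keep the notation $K$, $n\geq2$, $\ell$, $H$ and $\eta$.

\begin{proposition}\label{prop:arithmetic}
Let $\alpha=a+\varepsilon\eta$ be a totally positive divisor of $p$ such that $\Tr_{K/\Q}(\alpha)\leq p$ and $\alpha^2\in\Z\,\sigma_2(\alpha)+\ell\cO_K$. Then $\ell=2$ and $\alpha=2\pm(\zeta+\zeta^{-1})$ for a primitive $p$-th root of unity $\zeta$.
\end{proposition}

\begin{proof}
If $n=2$, then $\alpha=(x\pm\sqrt{p})/2$ with $0<x\leq p$, and $(x^2-p)/4$ is a power of $p$. So either $p=(x-2)(x+2)$, or $x=p$ and $p-1=4$. Both give $p=5$ and the stated form of $\alpha$.

Assume from now on that $n\geq 3$. Then $1\leq a\leq\ell$. We write $z':=\sigma_2(z)$.

\textbf{Step 1. A quadratic relation.} For $x\in\mathbb{F}_p^{\times}$, let $m(x)$ be the number of pairs in $H\times H$ with sum $x$, that is, the number of $h\in H$ with $1+h\in xH$. It is odd if and only if $x\in 2H$. Summing over cosets, we have
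\begin{gather*}
\eta^2=\ell+\sum_{xH}m(x)\sigma_x(\eta),\qquad\sum_{xH}m(x)=\ell-1.
\end{gather*}
By the congruence, the numbers $m(x)$ for $x\notin H\cup 2H$ agree modulo $\ell$. So they have a common even value $\lambda$. Since $\eta$ has degree greater than $2$, it follows that $2\notin H$, and
\begin{gather}\label{eq:quadratic}
\eta^2=\ell-\lambda+u\eta+v\eta',\qquad u:=m(1)-\lambda,\quad v:=m(2)-\lambda,
\\ \label{eq:count}
(n-2)\lambda+m(1)+m(2)=\ell-1.
\end{gather}
Note that $v$ is odd. In terms of $\alpha$, relation \eqref{eq:quadratic} reads
\begin{gather*}
\alpha^2=W\alpha+\varepsilon v\alpha'+\kappa,\qquad
W:=2a+\varepsilon u,\quad\kappa:=a(a-W-\varepsilon v)+\ell-\lambda.
\end{gather*}
As $1,\alpha,\alpha'$ are part of a basis of $\cO_K$, both $W$ and $\kappa$ are divisible by $\ell$.

\textbf{Step 2. The case $\lambda=0$.} The set $B:=H\cup\{0\}$ satisfies $|B+B|\leq 2|B|-1\leq p-2$. By the theorems of Cauchy--Davenport and Vosper \cite{Vo}, $B$ is an arithmetic progression. Its difference is unique up to sign and $HB=B$, so $H=\{\pm1\}$. As $p\geq 7$, total positivity forces $a=2$, as claimed.

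It remains to exclude $\lambda\geq 2$, which we now assume.

\textbf{Step 3. An inequality.} If $\alpha$ is not a unit, then $p$ divides $a+\varepsilon\ell$, so $a=\ell$. Then $\kappa\equiv-\lambda\not\equiv0\pmod\ell$, which is impossible. So $\alpha$ is a unit. Passing to a conjugate, we may assume that $0<\alpha<1$.

By \eqref{eq:quadratic}, $\sigma_2$ acts on the conjugates of $\eta$ by a quadratic polynomial, without fixed points. Such a polynomial has at most two points of exact period two. Hence $4\notin H$. In particular $n\neq 4$, since otherwise $p\equiv 1\pmod 8$ and $2$ is a square.

If $W=0$, then $\sigma_2$ permutes the conjugates of $\alpha$ monotonically, because they are positive. This gives $4\in H$, a contradiction. Since $W>-\ell$, we conclude that $W\geq\ell$, and
\begin{gather}\label{eq:large}
|2\eta-u|=W-2\alpha>\ell-2.
\end{gather}

\textbf{Step 4. The case $n=3$.} Put $\xi:=\eta+\frac13$ and $b:=u+\frac23$. The traces of $\xi$, $\xi^2$ and $\xi^4$ are $0$, $2p/3$ and $2p^2/9$, so $|\xi|\leq\frac23\sqrt{p}$. We have $\xi^2-2p/9=b\xi+v\xi'$. Squaring and taking the trace gives $b^2-bv+v^2=p/9$, so $b^2\leq 4p/27$. Now \eqref{eq:large} yields $(p-7)/3<|2\xi-b|<1.72\sqrt{p}$, whence $p\leq 37$.

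For $p=7$ we have $\lambda=0$, and for $p=31$ we have $2\in H$. For $p=13,19,37$, the minimal polynomials of $\eta$ are
\begin{gather*}
x^3+x^2-4x+1,\qquad x^3+x^2-6x-7,\qquad x^3+x^2-12x+11.
\end{gather*}
For each sign $\varepsilon$, only one $a$ makes $\alpha$ totally positive with a conjugate smaller than $1$. The norms of these elements are $5$ and $5$, then $7$ and $11$, then $29$ and $11$. None of them is a unit.

\textbf{Step 5. The case $n\geq 5$ and $\ell\geq 20$.} Put $G:=\ell^2-u^2$. From \eqref{eq:quadratic}, \eqref{eq:large} and $\eta^2+\eta'^2\leq p-\ell$ we get
\begin{gather}\label{eq:two}
4|v\eta'|>G-8\ell+12,\qquad
4\eta'^2<4(n-1)\ell+4-(\ell-2-|u|)^2.
\end{gather}
If $u<0$, then $|u|\leq\lambda\leq(\ell-2)/3\leq\ell-14$, by \eqref{eq:count}. If $u\geq 0$, then \eqref{eq:count} gives $u\leq\ell-10$, and even $u\leq\ell-14$ when $|v|\geq 3$.

Suppose that $|v|=1$. Since $n-1\leq\ell/2$, the inequalities \eqref{eq:two} give $3\ell>4|\eta'|>12\ell-88$, which is false.

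Suppose that $|v|\geq 3$. Then $2(n-1)+|u|+|v|\leq\ell+1$. This follows from \eqref{eq:count} and $m(1)\geq|u|-\lambda$, using $m(2)=\lambda+|v|$ if $v>0$, and $\lambda\geq|v|+1\geq4$ if $v<0$. With $G_1:=G+6\ell-4|u|\leq\frac43\ell^2$, we obtain $4\eta'^2<G_1-2|v|\ell$, and therefore
\begin{gather*}
(4v\eta')^2<4v^2(G_1-2|v|\ell)\leq\frac{4G_1^3}{27\ell^2}\leq\Big(\frac{4G_1}{9}\Big)^2.
\end{gather*}
By \eqref{eq:two}, the number
\begin{gather*}
9(G-8\ell+12)-4G_1=5\ell^2-96\ell+108-5u^2+16|u|
\end{gather*}
is negative. But it is concave in $|u|$, and positive at both $|u|=0$ and $|u|=\ell-14$. This is a contradiction.

\textbf{Step 6. The case $n\geq 5$ and $\ell\leq 18$.} By \eqref{eq:count} we have $n\leq\ell/2+1$, which leaves twelve pairs $(p,\ell)$. For $(113,14)$ and $(109,18)$ we have $4\in H$. In the other ten cases, the following values of $m$ outside $H\cup 2H$ contradict the assumption that $m$ is a non-zero constant there.
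\begin{gather*}
\begin{array}{c|c|l|l}
p&\ell&H\text{ up to sign}&\text{values of }m\\ \hline
41&8&1,3,9,14&m(7)=0\\
61&10&1,3,9,20,27&m(5)=0\\
61&12&1,11,13,14,21,29&m(4)=0\\
73&12&1,3,8,9,24,27&m(13)=0\\
71&14&1,20,23,26,30,32,34&m(4)=4,\ m(5)=2\\
97&16&1,8,12,18,22,27,33,47&m(4)=4,\ m(5)=2\\
113&16&1,15,18,35,40,42,44,48&m(10)=0\\
127&18&1,19,20,22,24,28,37,52,59&m(10)=0\\
163&18&1,23,30,38,40,53,58,59,78&m(3)=0\\
181&18&1,39,43,48,49,62,65,73,80&m(12)=0
\end{array}
\end{gather*}
This completes the proof.
\end{proof}

\section{The classification}\label{s:classification}

Let $\cC$ again be as in Theorem \ref{thm:semisimple}. By the last two sections, $n=(p-1)/2$ and $\alpha=2+\varepsilon(\omega^2+\omega^{-2})$ for a sign $\varepsilon$ and a primitive $p$-th root of unity $\omega$. Put $h:=p$ if $\varepsilon=-1$, and $h:=2p$ if $\varepsilon=1$. Write $[k]:=\sin(k\pi/h)/\sin(\pi/h)$.

\subsection{The simple objects}

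\begin{lemma}\label{lem:simples}
The simple objects of $\cC$ are $U_1=\one,U_3,\dots,U_{p-2}$, with $\FP(U_k)=[k]$, together with two objects $U_{\pm}$ of dimension $[p]/2$ if $\varepsilon=1$. If $p\geq 7$, then $U_3$ is self-dual and $U_3U_3\cong\one\oplus U_3\oplus U_5$.
\end{lemma}

\begin{proof}
The elements $b_j:=\omega^j+\varepsilon\omega^{-j}$, for $1\leq j\leq n$, form a basis of the lattice of $z\in\Z[\omega]$ with $\overline{z}=\varepsilon z$. It contains the elements $z_U:=b_1d_U$. We have $b_1^2=\varepsilon\alpha$, so the orthogonality of the conjugates of $\FP$ amounts to
\begin{gather*}
\sum_Uz_U\otimes z_U=\sum_jb_j\otimes b_j+(1+\varepsilon)\,1\otimes 1.
\end{gather*}
Indeed, $\sigma_a\otimes\sigma_b$ sends both sides to $p\delta_{a,-b}+\varepsilon p\delta_{a,b}$.

Let $M$ be the integer matrix whose rows are the coordinates of the $z_U$. No row is zero. If $\varepsilon=-1$, then $M^{\mathrm{t}}M$ is the identity, so the $z_U$ are the $\pm b_j$.

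If $\varepsilon=1$, then $1=-\sum_jb_j$. So the columns of $M$ have square length $3$ and pairwise inner product $2$. Their supports are sets of size three, any two of which share exactly two elements. Either all of them share the same two elements, or $n\geq3$ and they lie in a set of size four. In the second case $p=7$ and $\cC$ has rank $4$, so \eqref{eq:codegrees} gives the formal codegree $7/2$, which is impossible. In the first case the $z_U$ are the $\pm b_j$ and twice $\pm 1$.

Since all $d_U\geq 1$, the number $|b_1|$ is the smallest of the $|b_j|$. This gives the stated dimensions. The numbers $[1],[3],\dots,[p-2]$ are linearly independent over $\Q$. For $\varepsilon=1$, the number $[p]/2$ is a combination of all of them, with coefficients $\pm1$.

For $p\geq 7$, the object $U_3$ is thus determined by its dimension, so it is self-dual. The class $U_3^2-\one-U_3-U_5$ has dimension zero and does not involve $\one$. Hence it is zero or a multiple of $U_+-U_-$, and positivity of the multiplicities shows that it vanishes.
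\end{proof}

\subsection{Recovering the category}

\begin{proposition}\label{prop:large}
If $p\geq 7$, then $\cC$ is a Galois conjugate of $\mathcal{T}_p$ or $\mathcal{B}_p$.
\end{proposition}

\begin{proof}
The ring $\Gr(\cC)$ has rank at most $n+2$. It is therefore commutative, and its characters other than the conjugates of $\FP$ have degree at most $2$ over $\Q$. The field generated by the spherical dimensions contains $s_{\one,X_1}=1/f$, which has degree $n\geq3$. Replacing $\cC$ by a Galois conjugate, we may thus assume that $\dim=\FP$, so that $X_1=\one$.

Let $V\in\cC$ be simple. The function $X\mapsto[X:V]$ on the simple objects of $\cZ(\cC)$ is a linear combination $\sum_\chi c_\chi s_{X,X_\chi}$. For $k$ prime to $p$, let $g$ be the restriction of $\sigma_{1/k}$ to $K$. By \cite[Theorem 4.1]{NS1}, \eqref{eq:galois} and \eqref{eq:column}, the $k$-th indicator of $V$ is
\begin{gather}\label{eq:positive}
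\nu_k(V)=\sum_X[X:V]s_{\one,X}\theta_X^k=\sum_\chi c_\chi s_{X_g,X_\chi}=[X_g:V]\geq 0.
\end{gather}
In particular, $\nu_2(U_3)=\nu_3(U_3)=1$. So $U_3$ is symmetrically self-dual and has a rotation invariant trivalent vertex, which we normalize so that the bigon is the identity.

The algebra $\mathrm{End}(U_3U_3)$ has a basis consisting of $\id$, the cup-cap $\mathsf{E}$, and the projection $\mathsf{I}$ onto $U_3$. Rotation exchanges $\id$ with $\mathsf{E}$, and $\mathsf{I}$ with a morphism $\mathsf{H}=a\id+b\mathsf{E}+c\mathsf{I}$. Hence $c^2=1$, and $c=\nu_4(U_3)$. By \eqref{eq:positive} we get $c=1$, and then $a+b=0$. Composing with $\mathsf{E}$ yields
\begin{gather*}
\mathsf{H}-\mathsf{I}=\frac{1}{[3]-1}(\mathsf{E}-\id).
\end{gather*}
Together with the values of the circle, the tadpole and the bigon, this relation presents the category $SO(3)_q$, see \cite[Section 4]{MPS}. Its Karoubi envelope is the even part of the Temperley--Lieb category with loop value $2\cos(\pi/h)$. We obtain a monoidal functor from the latter to $\cC$.

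The negligible ideal is generated by the $(h-1)$-st Jones--Wenzl idempotent \cite{GW}. So every negligible morphism factors through an object of dimension zero, and such an object is sent to zero in $\cC$. We thus get a tensor functor $F\colon\cA_h\to\cC$. If $h=p$, then the linear independence of the dimensions shows that $F$ is a bijection on simple objects, hence an equivalence.

Let $h=2p$. The dimension of the fusion subcategory generated by $U_3$ divides $p$. It is irrational, because the subcategory is not pointed, see \cite[Corollary 8.30]{ENO}. So Lemma \ref{lem:simples} applies to it. The number $\FP(U_3)=1+2\cos(\pi/p)$ is a sum of two dimensions in the list for $\varepsilon=-1$, so it does not occur in that list. Hence the subcategory is all of $\cC$, and $F$ is surjective.

By \cite[Proposition 6.1]{BN}, $\cC$ is the category of modules in $\cA_{2p}$ over a connected \'etale algebra of $\cZ(\cA_{2p})$. Its dimension is $\FP(\cA_{2p})/f=2$, so it is the sum of the two invertible objects. Its half-braiding is unique, because $\cA_{2p}$ has no non-trivial grading, and its multiplication is unique up to rescaling. Thus $\cC\simeq\mathcal{B}_p$.
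\end{proof}

The Fibonacci category $\mathrm{Fib}=\mathcal{T}_5$ and its Galois conjugate $\mathrm{YL}$ are the only fusion categories with their fusion rules, see \cite{Os1}.

\begin{proposition}\label{prop:five}
If $p=5$, then $\cC$ is $\mathrm{Fib}$, $\mathrm{YL}$, or a Deligne product of two of these.
\end{proposition}

\begin{proof}
The case $\varepsilon=-1$ is clear. For $\varepsilon=1$ the dimensions are $1,\varphi^2,\varphi,\varphi$, where $\varphi$ is the golden ratio. The object $U_+U_+^*$ is the sum of $\one$ and one of the $U_{\pm}$, so both $U_{\pm}$ are self-dual. If $U_+U_-$ contained one of them, the complement would be $\one$, which is absurd. Hence $U_+U_-\cong U_-U_+\cong U_3$, and $U_{\pm}$ generate subcategories $\cD_{\pm}$ with the Fibonacci fusion rules.

The subcategory spanned by $U_-$ and $U_3$ is free of rank one on $U_-$, both as a left and as a right $\cD_+$-module. The two actions therefore differ by a tensor autoequivalence of $\cD_+$. Any such autoequivalence is uniquely isomorphic to the identity, as one sees by rescaling the trivalent vertex. So $U_-$ has a unique half-braiding with $\cD_+$, and so does $\one$.

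By uniqueness, these half-braidings are compatible with $U_-U_-\cong\one\oplus U_-$. Thus $\cD_-$ commutes with $\cD_+$, and we get a tensor functor $\cD_+\boxtimes\cD_-\to\cC$. It is a bijection on simple objects, hence an equivalence.
\end{proof}

In particular, $\mathcal{B}_5\simeq\mathrm{Fib}\boxtimes\mathrm{Fib}$, since $\mathcal{B}_5$ is pseudo-unitary.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $p$ be a prime and $\cC$ a finite tensor category over $\C$. Then $p/\FP(\cC)$ is an algebraic integer if and only if $\cC$ is tensor equivalent to one of the following:
\begin{enumerate}[$($i$)$]
\item $\mathrm{Vec}$, or $\mathrm{Vec}_{\Z/p}^{\omega}$ for some $\omega\in H^3(\Z/p,\C^{\times})$;
\item a Galois conjugate of $\mathcal{T}_p$ or $\mathcal{B}_p$, where $p\geq 5$;
\item $\mathrm{Fib}\boxtimes\mathrm{YL}$, where $p=5$.
\end{enumerate}
\end{theorem}

\begin{proof}
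The dimensions of the listed categories divide $p$. Conversely, a rational Frobenius--Perron dimension dividing $p$ is $1$ or $p$, and then we are in case (i) by \cite[Theorem A]{EGNO2}. In the irrational case, apply Theorem \ref{thm:semisimple} and Propositions \ref{prop:large} and \ref{prop:five}.
\end{proof}

The following consequence is \cite[Conjecture 6.4]{MSY}.

\begin{corollary}
Let $\cC$ be a fusion category whose global dimension $D$ has degree $d$ and norm $p^a$, where $0<a\leq d$. If $D\neq p$, then $p=2d+1$. Moreover, either $a=d-1$ and $\cC$ is a Galois conjugate of $\mathcal{T}_p$, or $a=d$ and $\cC$ is a Galois conjugate of $\mathcal{B}_p$.
\end{corollary}

\begin{proof}
The ideal generated by $D$ is Galois invariant, by \cite{Os2}, so $D$ divides $p$. By \cite[Proposition 8.22]{ENO}, $\FP(\cC)$ divides $D$. Hence Theorem \ref{thm:main} applies. The categories in (i) and (iii) have global dimension $1$ or $p$. For those in (ii), $p/D$ is a conjugate of $2-\zeta_p-\zeta_p^{-1}$ or $2+\zeta_p+\zeta_p^{-1}$. These numbers have degree $(p-1)/2$ and norms $p$ and $1$, respectively.
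\end{proof}

\end{document}
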